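\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfH}{\mathbf H}
\newcommand{\Vect}{{\sf Vec}}
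\newcommand{\ConAlg}{{\sf ConAlg}}
\newcommand{\DisInc}{{\sf DisInc}_{\bfH}}
\newcommand{\bfBim}{{\sf Bim_{bf}}}
\newcommand{\spbfBim}{{\sf Bim_{bf}^{sp}}}
\newcommand{\alg}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{A short proof of the realization theorem\\ for discrete subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Jones and Penneys proved that extremal irreducible discrete extensions of a ${\rm II}_1$ factor $N$, with state preserving normal $N-N$ bilinear ucp maps, form a category equivalent to that of connected W*-algebra objects with ucp morphisms.
We give a short proof of the full equivalence which needs no modular theory, Hilbert space objects, dilation theorem, or universal C*-algebra.
Their place is taken by an averaging argument, a Bessel inequality, and the Radon--Nikodym lemma for dominated functionals.
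The same proof covers non-extremal inclusions.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since V.~Jones introduced the index \cite{Jon83}, a guiding problem in subfactor theory has been to describe the extensions of a factor $N$ by algebraic data.
In finite index, the data is an algebra in a rigid C*-tensor category acting on $N$ \cite{Lon94,Mug03}.
The \emph{discrete} inclusions of Izumi--Longo--Popa \cite{ILP98} may have infinite index, but $L^2(M)$ is still a direct sum of bifinite $N-N$ bimodules.
When $(N,\tau)$ is a ${\rm II}_1$ factor, C.~Jones and Penneys classified the extremal irreducible ones by the W*-algebra objects of \cite{JP17}.
The larger factor may be of type ${\rm III}$.
In this article, we give a short and elementary proof of their theorem.

\begin{thmalpha}[{\cite[Thm.~A]{JP19}}]
\label{thm:Main}
Let $N$ be a ${\rm II}_1$ factor, $\cC$ a rigid \emph{C*}-tensor category, and $\bfH:\cC\to\spbfBim(N)$ a fully faithful bi-involutive representation by spherical bifinite bimodules.
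The following categories are equivalent:
\begin{itemize}
\item
the category $\ConAlg$ of connected \emph{W*}-algebra objects in $\Vect(\cC)$ and ucp morphisms;
\item
the category $\DisInc$ of extremal irreducible discrete inclusions $(N\subseteq M,E)$ supported on $\bfH(\cC)$, and normal $N-N$ bilinear ucp maps preserving the states $\phi=\tau\circ E$.
\end{itemize}
\end{thmalpha}

Let $H_c^\circ$ be the space of bounded vectors in $\bfH(c)$.
We attach to an inclusion the spaces
$$
\alg{M}(c)=\Hom_{N-N}(H_c^\circ,M)
$$
of bimodule maps with values in $M$ itself, where \cite{JP19} uses maps into $L^2(M,\phi)$.
Such maps can be multiplied, conjugated, and composed with morphisms pointwise.
Three analytic points then remain, and each has a short direct proof.

\begin{enumerate}[(1)]
\item
\emph{The ranges of these maps generate $M$.}
In \cite[\S3]{JP19}, this rests on the Connes cocycle derivative, Frobenius reciprocity for $N-M$ bimodules, and Takesaki's theorem on conditional expectations.
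We average rows of elements of $M$ over the unitary group of $N$, in the Hilbert norm $\phi(x^*x+xx^*)^{1/2}$.
Because this norm also controls adjoints, density in it implies weak density (Section \ref{sec:Generation}).

\item
\emph{Every connected \emph{W*}-algebra object is of the form $\alg{M}$.}
In \cite[\S4, \S5.1--5.2]{JP19}, this uses a graphical calculus for pairs of Hilbert space objects and the representation theory of \cite{JP17}.
We obtain boundedness of the left regular representation, finiteness of the multiplicities, and faithfulness of the expectation from one Bessel inequality (Section \ref{sec:Realizations}).

\item
\emph{Every ucp morphism comes from a normal ucp map.}
In \cite[\S4.4, \S5.4]{JP19}, this uses the categorical Stinespring theorem, a universal C*-algebra, and an approximation argument.
We write categorical positivity as positivity of matrices, and we find the normal extension by passing to commutants twice (Section \ref{sec:Equivalence}).
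\end{enumerate}
From \cite{JP17,JP19} we assume only definitions and conventions.
The other inputs are first facts about von Neumann algebras and the standard properties of bounded vectors listed in Section \ref{sec:Bimodules}.

The closest later work concerns C*-algebras.
Hern\'andez Palomares and Nelson \cite{HPN23} proved a C*-analogue of Theorem \ref{thm:Main} along the lines of \cite{JP19}, and they already work with intertwiners valued in the algebra.
Hataishi and Hern\'andez Palomares \cite{HHP25} removed irreducibility from that result, and showed that suitable bicommutants of irreducible C*-discrete inclusions are discrete subfactors.
In both articles, the analogue of (1) is the definition of discreteness.
For infinite factors, discrete extensions are described by generalized Q-systems in \cite{DVG18}.

Our tools have well known origins.
The algebraic realization and its orthogonality relations (Proposition \ref{prop:Algebraic} and Lemma \ref{lem:Orthogonality}) are from \cite{JP19}, and we reprove them.
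The count of multiplicities is that of \cite{ILP98}.
Deducing boundedness from an algebraic identity is familiar from duality for compact quantum group actions \cite{PR08,Nes14}.
The averaging principle goes back to Alaoglu--Birkhoff \cite{AB40}, and it is a standard source of intertwiners, as in \cite{Pop06}.
The passage from Lemma \ref{lem:Averaging} to Theorem \ref{thm:Generation} is a form of the commutation lemma of Rieffel--van Daele \cite{RvD75}, and the double dual in Lemma \ref{lem:Extension} is that of Accardi--Cecchini \cite{AC82}.
What we add is the observation that these elementary tools suffice, once the averaging is done in the right norm.

\subsection*{Applications}

The next statement is a main input to the proof in \cite{JP19}; the tracial case is due to Popa--Shlyakhtenko--Vaes \cite[Lem.~2.5]{PSV18}.
Here it is a by-product.
It shows that our equivalence is the one constructed in \cite{JP19}.

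\begin{coralpha}
\label{cor:BoundedVectors}
Let $(N\subseteq M,E)\in\DisInc$ and $c\in\cC$.
Every bounded bimodule map $\bfH(c)\to L^2(M,\phi)$ sends $H_c^\circ$ into $M\Omega$.
The dimension of the space of such maps is at most the product of the left and right dimensions of $\bfH(c)$.
\end{coralpha}

Since the proof never compares left and right dimensions, it gives slightly more.

\begin{coralpha}
\label{cor:NonExtremal}
Let $\cC$ be a full rigid \emph{C*}-tensor subcategory of the category $\bfBim(N)$ of all bifinite bimodules, equipped with the tracial evaluations and coevaluations \eqref{eq:Tracial}.
Then Theorem \ref{thm:Main} holds for the inclusion functor, with the word `extremal' deleted.
\end{coralpha}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

As in \cite{JP17,JP19}, $\cC$ has simple unit, direct sums, and subobjects, so it is semisimple.
We take $\cC$ to be small, and fix a set $\Irr(\cC)\ni1$ of representatives of the simple objects.
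The standard duality morphisms are $\ev_c:\ol c\otimes c\to1$ and $\coev_c:1\to c\otimes\ol c$.
All coherence isomorphisms are suppressed.

\subsection{Algebra objects}

We recall the definitions from \cite{JP17}.

\begin{defn}
A \emph{$*$-algebra object} in $\Vect(\cC)$ is a linear functor $\bfA:\cC^{\rm op}\to\Vect$, whose action on morphisms we write as $ft:=\bfA(t)f$, together with
\begin{itemize}
\item
natural associative bilinear products $\bfA(a)\times\bfA(b)\to\bfA(a\otimes b)$, written $f\cdot g$, with a unit $i\in\bfA(1)$, and
\item
conjugate linear maps $\bfA(c)\to\bfA(\ol c)$, written $f\mapsto\ol f$, such that
$\ol{ft}=\ol f\,\ol t$, $\ol{\ol f}=f$, $\ol i=i$, and $\ol{f\cdot g}=\ol g\cdot\ol f$.
\end{itemize}
It is \emph{connected} if $\dim\bfA(1)=1$, in which case we identify $\bfA(1)=\bbC i$ with $\bbC$.
\end{defn}

The free $\bfA$-modules form a dagger category $\cM_\bfA$ with finite direct sums.
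Its objects are those of $\cC$, its morphism spaces are $\cM_\bfA(a,b)=\bfA(\ol b\otimes a)$, and for $f:a\to b$ and $g:b\to c$,
\begin{equation}
\label{eq:FreeModules}
g\circ f=(g\cdot f)(\id_{\ol c}\otimes\coev_b\otimes\id_a),
\qquad
1_a=i\ev_a,
\qquad
f^*=\ol f.
\end{equation}

\begin{defn}
A $*$-algebra object $\bfA$ is a \emph{W*-algebra object} if $\cM_\bfA$ is a W*-category, that is, if every $*$-algebra $\cM_\bfA(c,c)=\bfA(\ol c\otimes c)$ is a W*-algebra.
A \emph{ucp morphism} $\theta:\bfA\Rightarrow\bfB$ of W*-algebra objects is a natural transformation which preserves units and conjugates, and is positive on each $\bfA(\ol c\otimes c)$.
\end{defn}

We regard elements of $\bfA(c)$ as morphisms $c\to1$ in $\cM_\bfA$.
If $\bfA$ is connected, then
$$
(f,g):=f\circ g^*\in\bbC
$$
is a sesquilinear form on $\bfA(c)$.
We call $\bfA$ \emph{definite} if it is connected and all these forms are positive definite.
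A connected W*-algebra object is definite, since in a C*-category $f\circ f^*$ is positive, and non-zero when $f\ne0$.

\subsection{Bifinite bimodules and bounded vectors}
\label{sec:Bimodules}

A vector $\xi$ in a Hilbert $N-N$ bimodule $H$ is \emph{bounded} if $L_\xi:n\Omega\mapsto\xi n$ extends to a bounded map $L^2(N)\to H$.
The bounded vectors form a dense sub-bimodule $H^\circ$.
It carries the inner product $\langle\eta|\xi\rangle_N=L_\eta^*L_\xi\in N$, and $\langle\eta|\xi\rangle=\tau(\langle\eta|\xi\rangle_N)$.
We use the following standard facts about bifinite bimodules $H,K$; see \cite{Sun92,Bis97,LR97}.

\begin{enumerate}[(H1)]
\item
There is a finite \emph{basis} $B\subset H^\circ$, meaning that $\xi=\sum_{\beta\in B}\beta\langle\beta|\xi\rangle_N$ for all $\xi\in H^\circ$.
The number $\sum_{\beta}\|\beta\|^2$ is the right dimension of $H$.
\item
We have $L^2(N)^\circ=N$, $(\ol H)^\circ=\ol{H^\circ}$, and $(H\boxtimes_NK)^\circ=H^\circ\otimes_NK^\circ$, the algebraic tensor product.
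\item
The \emph{tracial} evaluation and coevaluation
\begin{equation}
\label{eq:Tracial}
\ol\eta\boxtimes\xi\mapsto\langle\eta|\xi\rangle_N,
\qquad\qquad
n\mapsto n\sum_{\beta\in B}\beta\boxtimes\ol\beta
\end{equation}
solve the conjugate equations, and they are standard solutions when $H$ is spherical.
\end{enumerate}

\begin{nota}
We write $H_c=\bfH(c)$, fix a basis $B_c\subset H_c^\circ$ with $B_1=\{1\}$, and put $d_c=\sum_{\beta\in B_c}\|\beta\|^2$.
For $\xi\in H_a^\circ$, $\eta\in H_b^\circ$, and $t\in\cC(a,b)$, we write $t\xi$ for $\bfH(t)\xi$, and $\xi\eta\in H_{a\otimes b}^\circ$ for the image of $\xi\boxtimes\eta$ under the tensorator.
As $\bfH$ is fully faithful, it preserves standard solutions.
Following \cite[\S2.5]{JP19}, we identify $H_{\ol c}$ with $\ol{H_c}$ so that $\ev_c$ and $\coev_c$ act by \eqref{eq:Tracial}.
Bi-involutivity then reads $\ol{t\xi}=\ol t\,\ol\xi$, $\ol{\xi\eta}=\ol\eta\,\ol\xi$, $\ol{\ol\xi}=\xi$, and $\ol n=n^*$.
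\end{nota}

A bimodule map $f$ from $H_a^\circ$ to the bounded vectors of any Hilbert bimodule is automatically bounded, since it is the restriction of $\sum_{\beta\in B_a}L_{f(\beta)}L_\beta^*$.
In particular, the algebraic bimodule maps satisfy
\begin{equation}
\label{eq:Schur}
\Hom_{N-N}(H_a^\circ,H_b^\circ)=\cC(a,b).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete subfactors}

\begin{nota}
An \emph{inclusion} $(N\subseteq M,E)$ consists of a von Neumann algebra $M$ containing $N$ unitally and a faithful normal conditional expectation $E:M\to N$.
We put $\phi=\tau\circ E$ and write $\Omega\in L^2(M,\phi)$ for the cyclic vector.
Since $\phi(nx)=\phi(xn)$ for $n\in N$, the formula $n(x\Omega)n'=nxn'\Omega$ makes $L^2(M,\phi)$ a Hilbert $N-N$ bimodule.
\end{nota}

\begin{defn}
An inclusion is \emph{irreducible} if $N'\cap M=\bbC$.
It is \emph{discrete and supported on $\bfH(\cC)$} if $L^2(M,\phi)$ is a Hilbert direct sum of copies of the $H_c$ with $c\in\Irr(\cC)$.
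\end{defn}

In the latter case every sub-bimodule of $L^2(M,\phi)$ is again such a sum, so its left and right dimensions agree.
Thus the inclusion is automatically \emph{extremal}.
In \cite[\S3.1]{JP19}, the multiplicities are also required to be finite.
We do not assume this, and Corollary \ref{cor:BoundedVectors} shows that it makes no difference to $\DisInc$.

\subsection{The underlying algebra object}

\begin{defn}
Let $R$ be any $*$-algebra containing $N$ unitally.
Its \emph{underlying algebra object} is $\alg{R}(c)=\Hom_{N-N}(H_c^\circ,R)$, with the operations
\begin{equation}
\label{eq:Pointwise}
(ft)(\xi)=f(t\xi),
\qquad
(f\cdot g)(\xi\eta)=f(\xi)g(\eta),
\qquad
\ol f(\ol\xi)=f(\xi)^*,
\qquad
i(n)=n.
\end{equation}
\end{defn}

These are well defined by (H2), and the axioms of a $*$-algebra object follow at once from those of a $*$-algebra.
Evaluation at $1\in N$ identifies $\alg{R}(1)$ with $N'\cap R$.

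Substituting \eqref{eq:Tracial} into \eqref{eq:FreeModules} turns the operations of $\cM_{\alg R}$ into matrix operations.
For $f:a\to b$ and $g:b\to c$,
\begin{equation}
\label{eq:Matrix}
(g\circ f)(\ol\zeta\xi)=\sum_{\beta\in B_b}g(\ol\zeta\beta)f(\ol\beta\xi),
\qquad
1_a(\ol\eta\xi)=\langle\eta|\xi\rangle_N,
\qquad
f^*(\ol\xi\eta)=f(\ol\eta\xi)^*.
\end{equation}
In particular, for $f,g\in\alg R(c)$ and $h\in\cM_{\alg R}(c,c)$,
\begin{gather}
\label{eq:Form}
f\circ g^*=\sum_{\beta\in B_c}f(\beta)g(\beta)^*\in N'\cap R,
\\
\label{eq:Squares}
(f^*\circ f)(\ol\eta\xi)=f(\eta)^*f(\xi),
\qquad
(h^*\circ h)(\ol\eta\xi)=\sum_{\beta\in B_c}h(\ol\beta\eta)^*h(\ol\beta\xi).
\end{gather}

\begin{lem}
\label{lem:Matrices}
The map $h\mapsto[h]:=\big(h(\ol\beta\beta')\big)_{\beta,\beta'\in B_c}$ is an injective, possibly non-unital, $*$-homomorphism from $\cM_{\alg R}(c,c)$ to the $B_c\times B_c$ matrices over $R$.
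\end{lem}
\begin{proof}
It is a $*$-homomorphism by \eqref{eq:Matrix}.
It is injective because the vectors $\ol\beta\beta'$ generate $H_{\ol c\otimes c}^\circ$ as a bimodule.
\end{proof}

\subsection{Generation by averaging}
\label{sec:Generation}

Let $(N\subseteq M,E)$ be discrete and supported on $\bfH(\cC)$, and set
$$
M^\circ=\{f(\xi): c\in\cC,\ f\in\alg M(c),\ \xi\in H_c^\circ\}.
$$
Since $\cC$ has direct sums, any finite subset of $M^\circ$ lies in the range of a single $f$.
Together with \eqref{eq:Pointwise}, this shows that $M^\circ$ is a $*$-subalgebra of $M$ containing $N$.

\begin{lem}
\label{lem:Averaging}
The algebra $M^\circ$ is dense in $M$ for the norm $\|x\|_\sharp=\phi(x^*x+xx^*)^{1/2}$.
\end{lem}
\begin{proof}
The map $x\mapsto(x\Omega,\ol{x^*\Omega})$ embeds $(M,\|\cdot\|_\sharp)$ isometrically and $N-N$ bilinearly in $L^2(M,\phi)\oplus\ol{L^2(M,\phi)}$.
Let $K$ be the closure of $M$ there.
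The embedding is continuous from the $\sigma$-weak to the weak topology.
So closed operator norm balls of $M$ are weakly compact in $K$, and hence closed in $K$.

The ambient bimodule is a direct sum of copies of the $H_c$.
Projecting its summands onto $K$, we see that $K$ is the closed span of the ranges of the bimodule maps $g:H_c^\circ\to K$.
It therefore suffices to show that for every such $g$, the vectors $g(\beta)$, $\beta\in B_c$, lie in the closure of $M^\circ$.

Write $B_c=\{\beta_1,\dots,\beta_m\}$.
Let $\rho:N\to M_m(N)$ be the $*$-homomorphism $\rho(n)_{jk}=\langle\beta_j|n\beta_k\rangle_N$, and let $p=\rho(1)$.
The unitary group of $N$ acts unitarily on the Hilbert space of rows $K^mp$ by
$$
u\cdot v=u\,v\,\rho(u^*).
$$
Since $n\beta_k=\sum_j\beta_j\rho(n)_{jk}$, the row $(g(\beta_j))_j$ is a fixed vector.
Conversely, a fixed row $v$ satisfies $nv=v\rho(n)$ for all $n\in N$.
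So $\xi\mapsto\sum_jv_j\langle\beta_j|\xi\rangle_N$ is a bimodule map on $H_c^\circ$ which sends $\beta_j$ to $v_j$.
Thus a fixed row with entries in $M$ has entries in $M^\circ$.

Let $Q$ be the orthogonal projection onto the fixed rows.
For any $v$, the element of least norm in the closed convex hull of the orbit of $v$ is fixed.
As $Q$ is constant on this hull, that element is $Qv$.
If $v\in M^mp$, then the orbit is bounded in operator norm, so $Qv$ has entries in $M$ by the first paragraph, and hence in $M^\circ$.
Finally, $M^mp$ is dense in $K^mp$, so $Q(M^mp)$ is dense in the space of fixed rows.
\end{proof}

\begin{thm}
\label{thm:Generation}
We have $(M^\circ)''=M$ on $L^2(M,\phi)$.
\end{thm}
\begin{proof}
Let $y\in(M^\circ)'$.
The functional
$$
x\mapsto\langle\Omega|[x,y]\Omega\rangle=\langle x^*\Omega|y\Omega\rangle-\langle y^*\Omega|x\Omega\rangle
$$
is $\|\cdot\|_\sharp$-continuous and vanishes on $M^\circ$, so it vanishes on $M$ by Lemma \ref{lem:Averaging}.
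Evaluating it at $z^*xw$ gives $\langle z\Omega|[x,y]w\Omega\rangle=0$ for all $x\in M$ and $z,w\in M^\circ$.
The same lemma shows that $M^\circ\Omega$ is dense, so $y\in M'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realizations}
\label{sec:Realizations}

Throughout this section, $\bfA$ is a definite $*$-algebra object.

\subsection{The algebraic realization}

\begin{defn}[{\cite[\S4.1]{JP19}}]
The \emph{algebraic realization} $R=|\bfA|^\circ$ is the quotient of the bimodule $\bigoplus_{a\in\cC}H_a^\circ\otimes\bfA(a)$ by the relations
\begin{equation}
\label{eq:Relations}
t\xi\otimes f=\xi\otimes ft,
\qquad
\xi\in H_a^\circ,\ t\in\cC(a,b),\ f\in\bfA(b),
\end{equation}
with the operations
$(\xi\otimes f)(\eta\otimes g)=\xi\eta\otimes f\cdot g$ and $(\xi\otimes f)^*=\ol\xi\otimes\ol f$.
\end{defn}

The operations respect \eqref{eq:Relations} by naturality.
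The $*$-algebra axioms hold in each tensor factor separately, up to coherence isomorphisms which cancel by \eqref{eq:Relations}.
So $R$ is a $*$-algebra with unit $1\otimes i$, and its bimodule structure is multiplication by the elements $n\otimes i$.

\begin{prop}
\label{prop:Algebraic}
We have
\begin{equation}
\label{eq:Decomposition}
R=\bigoplus_{c\in\Irr(\cC)}H_c^\circ\otimes\bfA(c),
\end{equation}
where the summand $c=1$ is $N$.
The formula $f(\xi):=\xi\otimes f$ identifies $\bfA$ with $\alg R$ as $*$-algebra objects.
\end{prop}
\begin{proof}
By semisimplicity, $t\otimes f\mapsto ft$ is an isomorphism $\bigoplus_{c\in\Irr(\cC)}\cC(a,c)\otimes\bfA(c)\to\bfA(a)$, natural in $a$.
Hence $\xi\otimes ft\mapsto t\xi\otimes f$ is a well defined map from $R$ to the right hand side of \eqref{eq:Decomposition}, and it is inverse to the obvious map.
As $H_a^\circ$ is finitely generated, \eqref{eq:Schur} now gives
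$$
\alg R(a)=\bigoplus_{c\in\Irr(\cC)}\cC(a,c)\otimes\bfA(c)=\bfA(a),
$$
with $f\in\bfA(a)$ corresponding to $\xi\mapsto\xi\otimes f$.
The identities \eqref{eq:Pointwise} are the definition of $R$.
\end{proof}

Formulas \eqref{eq:Matrix}--\eqref{eq:Squares} therefore apply to $\bfA$.
Let $E:R\to N$ be the projection onto the summand $c=1$, and let $\phi=\tau\circ E$.
By \eqref{eq:Schur} and \eqref{eq:Decomposition},
\begin{equation}
\label{eq:Unique}
\text{$E$ is the only bimodule map $R\to N$ which sends $1$ to $1$.}
\end{equation}

\subsection{The Hilbert space realization}

\begin{lem}
\label{lem:Orthogonality}
For $a,c\in\Irr(\cC)$, $f\in\bfA(a)$, $g\in\bfA(c)$, $\eta\in H_a^\circ$, and $\xi\in H_c^\circ$,
$$
\phi\big(f(\eta)^*g(\xi)\big)=\delta_{a,c}\,d_{\ol c}^{-1}\,(\ol f,\ol g)\,\langle\eta|\xi\rangle.
$$
\end{lem}
\begin{proof}
By \eqref{eq:Schur}, the map $\ol\eta\xi\mapsto E(f(\eta)^*g(\xi))$ belongs to $\cC(\ol a\otimes c,1)$.
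So it is zero if $a\neq c$, and it equals $\lambda\ev_c$ for a scalar $\lambda$ if $a=c$.
In the latter case, \eqref{eq:Form} gives $(\ol f,\ol g)=\sum_{\alpha\in B_{\ol c}}f(\ol\alpha)^*g(\ol\alpha)$, and applying $\phi$ yields $(\ol f,\ol g)=\lambda d_{\ol c}$.
\end{proof}

Since $\bfA$ is definite, it follows that $\phi(x^*y)$ is an inner product on $R$.
We denote the completion by $L^2(R)$, the image of $x$ by $x\Omega$, and its norm by $\|x\|_2$.
The lemma identifies $L^2(R)$ with the Hilbert bimodule
\begin{equation}
\label{eq:L2}
L^2(R)=\bigoplus_{c\in\Irr(\cC)}H_c\otimes\bfA(c),
\end{equation}
where $\bfA(c)$ has the inner product $d_{\ol c}^{-1}(\ol f,\ol g)$.
For $x,y\in R$, we write $x\preceq y$ if $y-x$ is a finite sum of elements $z^*z$ with $z\in R$.

\begin{lem}[Bessel inequality]
\label{lem:Bessel}
If $c\in\cC$ and $f_1,\dots,f_r\in\bfA(c)$ satisfy $(f_j,f_k)=\delta_{j,k}$, then for all $\xi\in H_c^\circ$,
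$$
\sum_{j=1}^rf_j(\xi)^*f_j(\xi)\preceq\langle\xi|\xi\rangle_N,
\qquad\text{and hence}\qquad
\sum_{j=1}^r\|f_j(\xi)\|_2^2\le\|\xi\|^2.
$$
\end{lem}
\begin{proof}
The element $h=1_c-\sum_jf_j^*\circ f_j$ of $\cM_\bfA(c,c)$ satisfies $h=h^*\circ h$.
Evaluating at $\ol\xi\xi$ and using \eqref{eq:Squares}, we get
$$
\langle\xi|\xi\rangle_N-\sum_jf_j(\xi)^*f_j(\xi)=\sum_{\beta\in B_c}h(\ol\beta\xi)^*h(\ol\beta\xi).
$$
For the second inequality, apply $\phi$.
\end{proof}

\begin{cor}
\label{cor:Bessel}
Let $c\in\cC$, $f\in\bfA(c)$, and $\xi\in H_c^\circ$.
\begin{enumerate}[(1)]
\item Left multiplication by $f(\xi)$ is bounded on $L^2(R)$.
\item $\|f(\xi)^*\|_2^2\le(\ol f,\ol f)\,\|\xi\|^2$.
\item $\dim\bfA(c)\le d_cd_{\ol c}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), scale $f$ so that $(f,f)=1$, and let $C=\|\langle\xi|\xi\rangle_N\|$.
Then $f(\xi)^*f(\xi)\preceq\langle\xi|\xi\rangle_N\preceq C$, so $\|f(\xi)y\|_2^2\le C\|y\|_2^2$ for all $y\in R$.
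For (2), apply the lemma with $r=1$ to the normalization of $\ol f$ and the vector $\ol\xi$.
For (3), take $f_1,\dots,f_r$ as in the lemma.
By \eqref{eq:Form}, part (2), and the lemma,
\[
r=\sum_j\sum_{\beta\in B_c}\|f_j(\beta)^*\|_2^2
\le d_c\sum_j(\ol{f_j},\ol{f_j})
=d_c\sum_{\alpha\in B_{\ol c}}\sum_j\|f_j(\ol\alpha)\|_2^2
\le d_cd_{\ol c}.
\qedhere
\]
\end{proof}

\subsection{The von Neumann realization}

By Corollary \ref{cor:Bessel}(1), $R$ acts faithfully by bounded operators on $L^2(R)$.
The \emph{von Neumann realization} of $\bfA$ is $|\bfA|:=R''$.

\begin{thm}
\label{thm:Realization}
Let $M=|\bfA|$.
Then $E$ extends to a faithful normal conditional expectation $M\to N$, the inclusion $(N\subseteq M,E)$ belongs to $\DisInc$, and
$$
\bfA(c)=\alg M(c)=\Hom_{N-N}(H_c,L^2(M,\phi))
\qquad\text{for all }c\in\cC.
$$
Moreover, $\bfA$ is a \emph{W*}-algebra object.
\end{thm}
\begin{proof}
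We first show that $\Omega$ is separating for $M$.
Fix $y\in R$.
We claim that the functional $x\mapsto\phi(xy)$ on $R$ is $\|\cdot\|_2$-bounded.
By Lemma \ref{lem:Orthogonality} and Corollary \ref{cor:Bessel}(3), $R$ is an orthogonal sum of subspaces $f(H_c^\circ)$ with $\|f(\xi)\|_2=\|\xi\|$, finitely many for each $c\in\Irr(\cC)$.
On such a subspace the functional is
$$
f(\xi)\mapsto\langle f(\xi)^*\Omega|y\Omega\rangle,
$$
which is bounded by Corollary \ref{cor:Bessel}(2).
It vanishes unless $y$ has a non-zero component of type $\ol c$ in \eqref{eq:Decomposition}, which happens for only finitely many $c$.
This proves the claim.

So there is a $\zeta\in L^2(R)$ with $\langle\Omega|xy\Omega\rangle=\langle\zeta|x\Omega\rangle$ for all $x\in R$, and by weak continuity for all $x\in M$.
If $x\in M$ and $x\Omega=0$, then $\langle z\Omega|xy\Omega\rangle=\langle\zeta|z^*x\Omega\rangle=0$ for all $z\in R$.
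As $y$ was arbitrary, $x=0$.

Next, $M$ commutes with the right $N$-action.
So the compression of $x\in M$ to the sub-bimodule $L^2(N)\subseteq L^2(R)$ is an element $E(x)\in N$.
This defines a normal conditional expectation extending $E$.
It satisfies $\tau(E(x))=\langle\Omega|x\Omega\rangle$, so it is faithful, and $L^2(M,\phi)=L^2(R)$ as bimodules.
By \eqref{eq:L2}, the inclusion is discrete and supported on $\bfH(\cC)$.

Since $M\Omega$ consists of bounded vectors and $\Omega$ is separating, we have inclusions
$$
\bfA(c)=\alg R(c)\subseteq\alg M(c)\subseteq\Hom_{N-N}(H_c,L^2(R)).
$$
For simple $c$, the two ends have the same finite dimension by \eqref{eq:L2}.
So equality holds for simple $c$, and by additivity for all $c$.
The case $c=1$ says that $N'\cap M=\bbC$.

Finally, by Lemma \ref{lem:Matrices}, $\cM_\bfA(c,c)$ is isomorphic to a finite dimensional $*$-algebra of matrices over $M$.
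Hence it is a W*-algebra.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From discrete subfactors to connected algebras}
\label{sec:Equivalence}

\subsection{The underlying algebra functor}

\begin{prop}
\label{prop:Evaluation}
If $(N\subseteq M,E_M)\in\DisInc$, then $\alg M\in\ConAlg$.
The evaluation map $\delta:\xi\otimes f\mapsto f(\xi)$ is a $*$-isomorphism $|\alg M|^\circ\to M^\circ$ which fixes $N$ and satisfies $E_M\delta=E$.
\end{prop}
\begin{proof}
The object $\alg M$ is connected because $N'\cap M=\bbC$.
By \eqref{eq:Form}, $(f,f)=\sum_\beta f(\beta)f(\beta)^*$ is positive in $M$, and vanishes only if $f=0$.
So $\alg M$ is definite, and it is a W*-algebra object by Theorem \ref{thm:Realization}.
By \eqref{eq:Pointwise}, $\delta$ is a well defined surjective $*$-homomorphism fixing $N$, and $E_M\delta=E$ by \eqref{eq:Unique}.
If $\delta(x)=0$, then $E(x^*x)=0$, and so $x=0$.
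\end{proof}

For a morphism $\psi:M\to P$ in $\DisInc$, we define $\alg\psi:\alg M\Rightarrow\alg P$ by composition, $f\mapsto\psi f$.

\begin{lem}
The natural transformation $\alg\psi$ is a ucp morphism.
Thus $\alg{\,\cdot\,}:\DisInc\to\ConAlg$ is a functor.
\end{lem}
\begin{proof}
It preserves units and conjugates because $\psi$ fixes $N$ and preserves adjoints.
An injective $*$-homomorphism of C*-algebras preserves and reflects positivity.
So by Lemma \ref{lem:Matrices}, if $h\in\alg M(\ol c\otimes c)$ is positive, then so are $[h]$, the matrix $[\psi h]=(\id\otimes\psi)[h]$, and $\psi h$.
\end{proof}

\subsection{Extending completely positive maps}

\begin{lem}
\label{lem:Extension}
Let $M,P$ be von Neumann algebras with faithful normal states $\phi_M,\phi_P$, and let $R\subseteq M$ be a $\sigma$-weakly dense unital $*$-subalgebra.
Suppose $\psi_0:R\to P$ is unital, linear, and state preserving, and that the matrix $(\psi_0(x_j^*x_k))_{j,k}$ is positive for all $x_1,\dots,x_r\in R$.
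Then $\psi_0$ extends to a normal state preserving ucp map $M\to P$.
\end{lem}
\begin{proof}
We represent $M$ and $P$ on their GNS spaces, and write $\Omega$ for both cyclic vectors.
For positive $y\in P'$ and $x\in R$,
$$
0\le\langle\Omega|y\,\psi_0(x^*x)\Omega\rangle\le\|y\|\,\phi_P(\psi_0(x^*x))=\|y\|\,\|x\Omega\|^2.
$$
By Cauchy--Schwarz, $(z\Omega,x\Omega)\mapsto\langle\Omega|y\,\psi_0(z^*x)\Omega\rangle$ is a bounded positive form on the dense subspace $R\Omega$, and the operator representing it commutes with $R$.
This is the usual Radon--Nikodym lemma.
Taking linear combinations, we find for each $y\in P'$ a unique $\psi_0'(y)\in R'=M'$ with
\begin{equation}
\label{eq:Dual}
\langle\Omega|\psi_0'(y)\,x\Omega\rangle=\langle\Omega|y\,\psi_0(x)\Omega\rangle
\qquad\text{for all }x\in R.
\end{equation}
The map $\psi_0':P'\to M'$ is linear and positive.
It is unital (take $y=1$) and preserves the vector states (take $x=1$).

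Since $\phi_P$ is faithful, $\Omega$ is cyclic for $P'$.
We may therefore repeat the construction with $\psi_0'$ in place of $\psi_0$.
This gives a unital positive state preserving map $\psi:M\to P$ with
$$
\langle\Omega|\psi(x)\,y\Omega\rangle=\langle\Omega|x\,\psi_0'(y)\Omega\rangle
\qquad\text{for all }x\in M,\ y\in P'.
$$
For $x\in R$, comparison with \eqref{eq:Dual} shows that $(\psi(x)-\psi_0(x))\Omega$ is orthogonal to $P'\Omega$.
Hence $\psi$ extends $\psi_0$.
If $x_\lambda\searrow0$ in $M$, then $\inf_\lambda\psi(x_\lambda)$ is positive and annihilated by $\phi_P$, so it is zero.
Hence $\psi$ is normal.

So far, the only positivity we have used is $\psi_0(x^*x)\ge0$.
By hypothesis, this also holds for $\id\otimes\psi_0:M_r(R)\to M_r(P)$, which is unital and preserves the states $\tr\otimes\phi_M$ and $\tr\otimes\phi_P$.
So $\id\otimes\psi_0$ has a positive normal extension, which equals $\id\otimes\psi$ by density.
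Thus $\psi$ is completely positive.
\end{proof}

\subsection{Equivalence of categories}

We can now prove Theorem \ref{thm:Main}.

\begin{thm}
The functor $\alg{\,\cdot\,}:\DisInc\to\ConAlg$ is an equivalence of categories.
\end{thm}
\begin{proof}
It is essentially surjective: every $\bfA\in\ConAlg$ is definite, so Theorem \ref{thm:Realization} gives an isomorphism $\bfA\cong\alg{|\bfA|}$ of $*$-algebra objects, and such an isomorphism is ucp in both directions.

It is faithful: $\alg\psi$ determines $\psi$ on $M^\circ$, and hence on $M$ by normality and Theorem \ref{thm:Generation}.

To see that it is full, let $\theta:\alg M\Rightarrow\alg P$ be a ucp morphism.
We identify $M^\circ$ with $|\alg M|^\circ$ by Proposition \ref{prop:Evaluation}.
Since $\theta$ is natural, the formula
$$
\psi_0(f(\xi))=(\theta f)(\xi)
$$
respects the relations \eqref{eq:Relations}, and it defines a unital bimodule map $\psi_0:M^\circ\to P$.
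By \eqref{eq:Unique}, $E_P\psi_0=E_M$ on $M^\circ$, so $\psi_0$ is state preserving.

Given $x_1,\dots,x_r\in M^\circ$, write $x_j=f(\xi_j)$ with a single $f\in\alg M(c)$.
The element $\theta(f^*\circ f)$ is positive in $\cM_{\alg P}(c,c)$, so it equals $h^*\circ h$ for some $h$.
By \eqref{eq:Squares},
$$
\psi_0(x_j^*x_k)=\big(\theta(f^*\circ f)\big)(\ol{\xi_j}\xi_k)=\sum_{\beta\in B_c}h(\ol\beta\xi_j)^*\,h(\ol\beta\xi_k),
$$
and these are the entries of a positive matrix.
By Theorem \ref{thm:Generation} and Lemma \ref{lem:Extension}, $\psi_0$ extends to a normal state preserving ucp map $\psi:M\to P$.
It is $N-N$ bilinear by normality, and $\alg\psi=\theta$ by construction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}

\subsection{Bounded vectors and multiplicities}

\begin{proof}[Proof of Corollary \ref{cor:BoundedVectors}]
The isomorphism $\delta$ of Proposition \ref{prop:Evaluation} preserves the states, and $M^\circ\Omega$ is dense in $L^2(M,\phi)$.
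So $\delta$ is implemented by a unitary between the GNS spaces.
By Theorem \ref{thm:Generation}, it extends to an isomorphism $|\alg M|\cong M$ which fixes $N$ and intertwines the expectations.
Now apply Theorem \ref{thm:Realization} and Corollary \ref{cor:Bessel}(3).
\end{proof}

\begin{rem}
Thus $\alg M(c)=\Hom_{N-N}(H_c,L^2(M,\phi))$, so $\alg{\,\cdot\,}$ is the functor of \cite[\S5.5]{JP19}.
Its inverse $\bfA\mapsto|\bfA|$, $\theta\mapsto\psi$ is the realization functor of \cite[\S5.4]{JP19}.
\end{rem}

\subsection{Non-extremal inclusions}

\begin{proof}[Proof of Corollary \ref{cor:NonExtremal}]
Sphericality was used twice.
It ensured that the morphisms $\ev_c$ and $\coev_c$ in \eqref{eq:FreeModules} act by \eqref{eq:Tracial}, which now holds by assumption.
It also showed that inclusions supported on $\bfH(\cC)$ are extremal, which is no longer claimed.
The numbers $d_c$ and $d_{\ol c}$ were never identified, so the rest of the proof is unchanged.
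\end{proof}

\end{document}
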